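# $G_2$ webs, octonions and cross products over arbitrary commutative rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart and Elduque gave a diagrammatic presentation and a basis for the invariant tensors of a cross product in characteristic $0$. We prove their theorem over every commutative ring containing $1/2$, and a version for octonion algebras over every commutative ring. Both follow from a new $G_2$ web category, which describes the invariant tensors of an $8$-dimensional module for quantum $G_2$ over every ring and for every $q$. As consequences, Kuperberg's $G_2$ spider describes the tilting modules over any field whenever $q+q^{-1}\neq0$, and norms and traces generate the polynomial invariants of several octonions, including in characteristic $2$.

## 1. Introduction

### Previous results

Let $V$ be a $3$- or $7$-dimensional space with a cross product, over a field of characteristic $0$. Benkart and Elduque [BE, Theorem 1.1] proved that $3$-tangles modulo three relations describe all the spaces $\operatorname{Hom}_{\operatorname{Aut}(V,\times)}(V^{\otimes n},V^{\otimes m})$. They also gave bases: the non-elliptic webs in dimension $7$ and the normalized tangles in dimension $3$. The best related results known to me are the following.

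* Kuperberg [K] proved the $7$-dimensional statement for $U_q(\mathfrak g_2)$ at generic $q$. Morrison [Mo, Question 2] asked whether Kuperberg's spider describes tilting modules at roots of unity. Ostrik and Snyder proved this over $\mathbb C$ when the order of $q$ is not in $\{3,4,6,8,16,24\}$, as reported by Snyder and Spencer [SS, §3]. The latter note that it fails for $q=\pm i$, and expect it for the other excluded orders. Bodish and Wu [BW, §1] indicate an approach for complex $q$ with $[2],[3]\ne0$.
* Non-elliptic webs form a basis of the *abstract* spider over any ring [SS, §3]. This does not identify the spider with the invariant tensors.
* Generators of the polynomial $G_2$-invariants of several octonions were found by Schwarz [Sch] in characteristic $0$ and by Zubkov and Shestakov [ZS] in odd characteristic. In characteristic $2$, Lopatin and Zubkov [LZ] found separating invariants and left the problem of generators open.

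### Dotted webs

A *dotted web* is a graph embedded in a rectangle, up to isotopy, with inputs and outputs on the boundary. Its interior vertices are trivalent or univalent, and the univalent ones are called *dots*. A *pin* is an edge joining a boundary point to a dot.

Let $P_k$ be the $k$-gon with one outward leg at each corner, so $P_0$ is a circle. A web without dots is *non-elliptic* if it does not look like one of $P_0,\dots,P_5$ in any subdisc. A dotted web is *basic* if deleting its pins leaves a non-elliptic web.

Write $Y$ for the trivalent vertex, and $I,H$ for the two planar trivalent trees with four leaves. On $k$ boundary points, let $\sigma_j$ be the sum, over all $j$-element subsets $S$, of the diagram that has pins outside $S$ and joins $S$ by nothing ($j=0$), an arc ($j=2$), $Y$ ($j=3$), or $I+H$ ($j=4$).

Let $R$ be a commutative ring, $q\in R^\times$, and $\delta=q+q^{-1}$. Define $\mathsf{Web}_R$ to be the $R$-linear monoidal category of dotted webs modulo the following local relations.

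* **(W1)** A dot joined to a trivalent vertex may be erased with its edge, the other two edges being fused.
* **(W2)** An edge with a dot at each end equals $\delta$.
* **(W3)** $P_k=\sum_j p_{kj}\sigma_j$ for $0\le k\le5$, with these coefficients:

| $k$ | $p_{k0}$ | $p_{k2}$ | $p_{k3}$ | $p_{k4}$ |
|---|---|---|---|---|
| 5 | $\delta^5-9\delta^3+17\delta$ | $\delta^2-2$ | $-\delta$ | $1$ |
| 4 | $\delta^6-9\delta^4+21\delta^2-8$ | $\delta^3-3\delta$ | $2-\delta^2$ | $\delta$ |
| 3 | $\delta^7-9\delta^5+24\delta^3-17\delta$ | $\delta^4-4\delta^2+2$ | $4\delta-\delta^3$ | |
| 2 | $\delta^8-9\delta^6+26\delta^4-25\delta^2+4$ | $\delta^5-5\delta^3+6\delta$ | | |
| 1 | $\delta^9-9\delta^7+27\delta^5-30\delta^3+10\delta$ | | | |
| 0 | $\delta\,p_{10}$ | | | |

### New results

Let $A=\mathbb Z[q^{\pm1}]$, let $U$ be Lusztig's divided power $A$-form of $U_q(\mathfrak g_2)$, and let $V$ be its Weyl module of rank $7$. In §2 we construct a $U$-module algebra $O\supset V$, free of rank $8$ over $A$. A subscript $R$ denotes base change. We write $\operatorname{Hom}_U$ for the $R$-linear maps that preserve weights and commute with all divided powers.

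**Theorem A.** *For every commutative ring $R$ and every $q\in R^\times$, evaluation of webs gives isomorphisms*
$$\mathsf{Web}_R(n,m)\ \cong\ \operatorname{Hom}_U(O_R^{\otimes n},O_R^{\otimes m}),$$
*and the basic webs form an $R$-basis.*

**Theorem B.** *Suppose $\delta\in R^\times$. Then Kuperberg's spider over $R$ maps isomorphically onto the spaces $\operatorname{Hom}_U(V_R^{\otimes n},V_R^{\otimes m})$, and the non-elliptic webs form a basis. If $R$ is a field, the additive idempotent completion of the spider is equivalent to the category of tilting modules.*

This covers the orders $3,6,8,16,24$ left open in [SS], as well as positive characteristic. Theorem A remains valid at $\delta=0$.

For $q=1$ there is a presentation in the style of [BE]. A $3$-tangle is an abstract graph with boundary and a cyclic order at each trivalent vertex. We now also allow dots. We write tangles as multilinear expressions: the vertex is a product, and a dot is the unit $1$ or the trace $t$. Put $N(x,y)=t(x)t(y)-t(xy)$. Let $\mathcal T_R$ be the $R$-linear category of dotted $3$-tangles modulo (W1), $t(1)=2$, $P_1=4t$, and
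$$xy+yx=t(x)y+t(y)x-N(x,y)1,\tag{S1}$$
$$x(yz)+y(xz)=(xy+yx)z.\tag{S2}$$

Below, $\operatorname{Aut}$ is the automorphism group scheme. Over an infinite field it may be replaced by the abstract group, which is Zariski dense in it.

**Theorem C.** *Let $R$ be a commutative ring.*

1. *For every octonion algebra $C$ over $R$, evaluation gives isomorphisms $\mathcal T_R(n,m)\cong\operatorname{Hom}_{\operatorname{Aut}(C)}(C^{\otimes n},C^{\otimes m})$, and the basic webs form a basis.*
2. *If $2\in R^\times$, then [BE, Theorem 1.1] holds over $R$, with the same relations and bases, for every cross product on a projective module of rank $3$ or $7$ with a unimodular symmetric form.*

Taking $m=n$ gives bases of the centralizer algebras. In characteristic $2$ the bilinear form on the trace-zero octonions is degenerate, and part 1 takes the place of part 2.

**Theorem D.** *For every octonion algebra $C$ with norm $N$ over a commutative ring $R$, the algebra $R[C^n]^{\operatorname{Aut}(C)}$ is generated by*
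$$N(x_i)\quad(1\le i\le n),\qquad t\big((\cdots(x_{i_1}x_{i_2})\cdots)x_{i_r}\big)\quad(r\ge1,\ i_1<\dots<i_r).$$
*Over an algebraically closed field, their restrictions generate the invariants of $n$ trace-zero octonions.*

Over an algebraically closed field of characteristic $2$, these $2^n+n-1$ elements minimally generate the subalgebra they generate [LZ]. So Theorem D solves the problem of Lopatin and Zubkov with a minimal generating set.

**Sources of ideas.** Section 4 uses the light ladder idea of Libedinsky and Elias [E]. See [B] for type $C_2$ and [W, BW] for $G_2$ diagrams of this kind. Here the second fundamental module is replaced by a single vector in $O\otimes O$, which avoids denominators. The reduction to forests in §5 follows arguments in [BE, §4] and [LZ]. The use of good filtrations in §6 follows Donkin, as in [ZS].

## 2. An integral quantum octonion algebra

Write $(a,b)$ for the weight $a\omega_1+b\omega_2$. The simple roots are $\alpha_1=(2,-1)$ and $\alpha_2=(-3,2)$. On weight $(a,b)$, the elements $K_1,K_2$ act by $q^a,q^{3b}$. The coproduct is
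$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i.$$

The module $V=Uv_1$ has basis $v_0,v_{\pm1},v_{\pm2},v_{\pm3}$, of weights $0,\pm(1,0),\pm(-1,1),\pm(2,-1)$. The nonzero actions of the generators are
$$\begin{aligned}
F_1&: v_1\mapsto v_2,\ \ v_3\mapsto v_0,\ \ v_0\mapsto\delta v_{-3},\ \ v_{-2}\mapsto v_{-1};& F_2&: v_2\mapsto v_3,\ \ v_{-3}\mapsto v_{-2};\\
E_1&: v_2\mapsto v_1,\ \ v_{-3}\mapsto v_0,\ \ v_0\mapsto\delta v_3,\ \ v_{-1}\mapsto v_{-2};& E_2&: v_3\mapsto v_2,\ \ v_{-2}\mapsto v_{-3}.
\end{aligned}$$

Put $K=\mathbb C(q)$. We use Kuperberg's theorem [K] with the signs given in [Mo, Figure 1]. We multiply his bilinear form by $-\delta$ and keep his product. A term of a relation having $2r$ fewer vertices than the left side is thereby multiplied by $(-\delta)^{-r}$.

**Theorem (Kuperberg).** *There are an equivariant product $\times$ and a nondegenerate invariant form $\langle\,,\rangle$ on $V_K$ giving an isotopy-invariant evaluation of webs without dots. The non-elliptic webs form a basis of the invariant tensors, and*
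$$\begin{aligned}
P_0&=q^{10}+q^8+q^2+1+q^{-2}+q^{-8}+q^{-10},\qquad P_1=0,\\
P_2&=\delta^{-1}(q^6+q^4+q^2+q^{-2}+q^{-4}+q^{-6})\,\mathrm{arc},\\
P_3&=-\delta^{-1}(\delta^4-4\delta^2+3)\,Y,\\
P_4&=\delta^{-1}(\delta^2-2)(I+H)+\delta^{-2}(\delta^2-1)\,\Sigma_{2,2},\\
P_5&=-\delta^{-1}\Sigma_5-\delta^{-2}\Sigma_{2,3}.
\end{aligned}\tag{1}$$
*Here $\Sigma_{2,2}$ is the sum of the two planar pairs of arcs, $\Sigma_5$ the sum of the five planar trees, and $\Sigma_{2,3}$ the sum of the five planar unions of an arc and a $Y$.*

### Structure constants

A product $v_i\times v_j$ vanishes if the sum of the weights is not a weight of $V$. Apply $F_2$ to $v_2\times v_2=0$, and $F_1$ to $v_1\times v_3=v_3\times v_1=0$. This expresses every product of weight $\omega_1$ as a multiple of $v_2\times v_3$. The map $\times$ is nonzero, hence onto, so $v_2\times v_3\ne0$. After rescaling the basis by a common factor,
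$$v_2\times v_3=q^{-1}v_1,\quad v_3\times v_2=-q^2v_1,\quad v_1\times v_0=-q^{-3}v_1,\quad v_0\times v_1=q^3v_1.\tag{2}$$
Applying $F_1$ and then $F_2$ to the first two equations gives
$$v_j\times v_0=q^{-1}v_j,\qquad v_0\times v_j=-qv_j\qquad(j=2,3).\tag{3}$$
The next four products are found in turn by applying $E_1,E_2,E_1,E_1$ to their left sides:
$$\begin{gathered}v_1\times v_{-3}=-q^{-2}v_2,\qquad v_1\times v_{-2}=-q^{-2}v_3,\\ v_1\times v_{-1}=-q^{-1}\delta^{-1}v_0,\qquad v_0\times v_0=(q^{-1}-q)v_0.\end{gathered}\tag{4}$$

The equations $\langle E_ix,y\rangle+\langle K_ix,E_iy\rangle=0$ determine the form up to a scalar $c$:
$$\big(\langle v_i,v_{-i}\rangle\big)_{i=1,2,3,0,-3,-2,-1}=c\,\big(-q^{-4},\ q^{-3},\ -1,\ \delta,\ -q^2,\ q^5,\ -q^6\big).\tag{5}$$
The cup is $\sum_i v_{-i}\otimes v_i/\langle v_i,v_{-i}\rangle$. The bigon therefore sends $v_1$ to
$$\sum_i\frac{(v_1\times v_{-i})\times v_i}{\langle v_i,v_{-i}\rangle}=c^{-1}\big(\delta^{-1}q^{6}+q^{3}+q^{-3}+\delta^{-1}q^{-6}\big)v_1,$$
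where the four terms come from $i=1,2,3,0$. Comparison with (1) gives $c=1$.

### The lattice

Let $O_K=K1\oplus V_K$, where $1$ is an invariant unit element and
$$xy=x\times y+\delta^{-1}\langle x,y\rangle1\qquad(x,y\in V_K).$$
Define $t(1)=\delta$ and $t(V_K)=0$, and extend the form by $\langle x,y\rangle=t(xy)$.

Evaluate dotted webs on $O_K$ using this product and form, with dots read as $1$ or $t$. Each edge expands as
$$\text{$O$-edge}=\text{$V$-edge}+\delta^{-1}\,(\text{cut edge, with a dot on each new end}).\tag{6}$$
Relations (W1) and (W2) hold, and a dot on a $V$-edge gives zero. Expanding all edges thus reduces the evaluation to Kuperberg's, so it is isotopy invariant.

Put
$$e=\delta^{-1}(q^{-1}1-v_0),\qquad O=V\oplus Ae.$$
We shall use the standard Hopf algebra identities, valid for a $U$-module $M$ and a vector $z$ of another $U$-module:
$$(Uz)\otimes M=U(z\otimes M),\qquad M\otimes(Uz)=U(M\otimes z).\tag{7}$$

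**Lemma 1.** *The lattice $O$ is a $U$-stable unital $A$-subalgebra, $t(O)\subset A$, and the form is unimodular on $O$.*

*Proof.* We have $E_1e=-v_3$ and $F_1e=-v_{-3}$, and all other positive divided powers kill $e$. So $O$ is stable. Also $1=q(\delta e+v_0)\in O$ and $t(e)=q^{-1}$. From (2), (4) and (5),
$$v_1e=q^{-2}v_1,\qquad v_1v_{-1}=q^{-1}e-q^{-3}1,\qquad ev_1=(1-q^2)v_1,\qquad e^2=e.$$
Hence $v_1O\subset O$, and (7) gives $VO\subset O$. Then $Ov_1\subset O$, and (7) gives $OV\subset O$. Together with $e^2=e$, this shows that $O$ is closed under multiplication.

The values (5) with $i\neq0$ are units. On $v_0,e$ the Gram matrix is $\left(\begin{smallmatrix}\delta&-1\\-1&q^{-1}\end{smallmatrix}\right)$, with determinant $q^{-2}$. ∎

Consequently dotted webs evaluate to $U$-maps between tensor powers of $O_R$, for every $R$ and $q$.

## 3. The polygon relations

**Lemma 2.** *The relations (W3) hold on $O_R$.*

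*Proof.* It suffices to work over $K$. Regard both sides as $k$-linear forms on $K1\oplus V_K$, and use induction on $k$.

*One argument equals $1$.* Then $P_k$ becomes $P_{k-1}$, and
$$\sigma_0\mapsto\delta\sigma_0,\quad\sigma_2\mapsto\delta\sigma_2+(k-1)\sigma_0,\quad\sigma_3\mapsto\delta\sigma_3+\sigma_2,\quad\sigma_4\mapsto\delta\sigma_4+2\sigma_3.$$
The table satisfies
$$\begin{gathered}p_{k-1,0}=\delta p_{k0}+(k-1)p_{k2},\qquad p_{k-1,2}=\delta p_{k2}+p_{k3},\\ p_{k-1,3}=\delta p_{k3}+2p_{k4},\qquad p_{k-1,4}=\delta p_{k4}\end{gathered}$$
whenever the second index on the left is at most $k-1$. So this case follows by induction.

*All arguments lie in $V_K$.* Diagrams with pins now vanish. Expand the sides of the polygon by (6). Cutting both sides at a corner gives zero, so only sets of pairwise nonadjacent sides can be cut. Write a prime for evaluation on $V_K$. The bigon coefficient in (1) equals $\delta^{-1}(\delta^6-5\delta^4+6\delta^2-2)$. Therefore
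$$\begin{aligned}
P_0&=P_0'+1=\delta(q^9+q^{-9}+\delta)=\delta p_{10},\qquad P_1=0,\\
P_2&=P_2'+2\delta^{-1}\mathrm{arc}=(\delta^5-5\delta^3+6\delta)\,\mathrm{arc},\\
P_3&=P_3'+3\delta^{-1}Y=(4\delta-\delta^3)\,Y,\\
P_4&=P_4'+2\delta^{-1}(I'+H')+\delta^{-2}\Sigma_{2,2}=\delta(I'+H')+\Sigma_{2,2}=\delta(I+H),\\
P_5&=P_5'+\delta^{-1}\Sigma_5'+\delta^{-2}\Sigma_{2,3}=0.
\end{aligned}$$
These agree with the pin-free terms of (W3). ∎

## 4. Proof of Theorems A and B

Call the basis vectors of $O$ *letters*, and order them by
$$v_1>v_2>v_3>v_0>e>v_{-3}>v_{-2}>v_{-1}.$$
Words of length $n$ form a basis of $O^{\otimes n}$, which we order lexicographically. A word is *admissible* if both of the following hold:

* every prefix has dominant weight;
* every prefix immediately followed by $v_0$ has weight $(a,b)$ with $a\ge1$.

We show that the leading word of an invariant form is always admissible, and that each admissible word is the leading word of a web, with unit coefficient.

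For a word $\mathbf x$ of length $n$, let $M_{>\mathbf x}\subset O^{\otimes n}$ be the $U$-submodule generated by the larger words.

**Lemma 3.** *If $\mathbf x$ is not admissible, then $\mathbf x\in M_{>\mathbf x}$.*

*Proof.* Let $\mathbf p$ be any word, of length $r$ and weight $\lambda=(a,b)$. Let $\bar{\mathbf p}$ be its image in $O^{\otimes r}/M_{>\mathbf p}$. Each $E_i^{(s)}$ with $s\ge1$ sends a letter to a combination of larger letters. It therefore sends a word to a combination of larger words, and so kills $\bar{\mathbf p}$. By the triangular decomposition, all weights of $U\bar{\mathbf p}$ are $\le\lambda$.

This set of weights is stable under the Weyl group. Indeed, Lusztig's symmetries $T_i^{\pm1}$ act on weight vectors by $A$-combinations of products of divided powers [J1, Ch. 8]. So they act invertibly on every weight-graded subquotient of $O^{\otimes r}$, sending weight $\mu$ to $s_i\mu$. We draw two conclusions.

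(i) If $\lambda$ is not dominant, then $s_i\lambda>\lambda$ for some $i$. Hence $\bar{\mathbf p}=0$, that is, $\mathbf p\in M_{>\mathbf p}$.

(ii) If $a=0$, then $s_1(\lambda-\alpha_1)=\lambda+\alpha_1$. Hence $F_1\mathbf p\in M_{>\mathbf p}$.

By (7), for each letter $y$,
$$M_{>\mathbf p}\otimes O\subset M_{>\mathbf py}.\tag{8}$$
In case (ii), since $\mathbf pv_3>\mathbf pv_0$, it follows that
$$\mathbf p\otimes v_0=F_1(\mathbf p\otimes v_3)-q^{-2}F_1\mathbf p\otimes v_3\in M_{>\mathbf pv_0}.$$

Thus a non-admissible word has a prefix $\mathbf p'$ with $\mathbf p'\in M_{>\mathbf p'}$. By (8), this property persists when letters are appended. ∎

Put
$$u=v_1,\qquad w=q^{-1}v_1\otimes v_2-v_2\otimes v_1.$$
These vectors have weights $\omega_1$ and $\omega_2$.

**Lemma 4.** *For each admissible word $\mathbf x$ of length $n$ and weight $(a,b)$, there is a dotted web $L_{\mathbf x}:O^{\otimes n}\to O^{\otimes(a+2b)}$ such that*
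$$L_{\mathbf x}(\mathbf x)\in A^\times\cdot u^{\otimes a}\otimes w^{\otimes b},\qquad L_{\mathbf x}(\mathbf x')=0\quad\text{for all }\mathbf x'>\mathbf x.$$

*Proof.* Let $\mu$ be the product of $O$, and view $H$ as the map $(\mu\otimes\mu)(\mathrm{id}\otimes\mathrm{cup}\otimes\mathrm{id})$. Explicitly,
$$H(x\otimes y)=\delta^{-1}x\otimes y+\sum_i\frac{xv_{-i}\otimes v_iy}{\langle v_i,v_{-i}\rangle}.$$
By (2)–(5),
$$H(v_1\otimes v_1)=0,\qquad H(v_1\otimes v_2)=\delta^{-1}(1+q^{-2})\,v_1\otimes v_2-v_2\otimes v_1=w.$$
Applying $F_1$ to the first equation gives $H(v_2\otimes v_1)=-qw$. Consequently
$$(H\otimes\mathrm{id})(u\otimes w)=-w\otimes u,\qquad(\mathrm{id}\otimes H)(w\otimes u)=-u\otimes w.\tag{9}$$
So webs can reorder any tensor product of copies of $u$ and $w$, up to sign.

For each letter $y$, define a tensor $z_y$ and a web $\ell_y$ as follows.

| $y$ | weight | $z_y$ | $\ell_y$ | $\ell_y(z_y\otimes y)$ |
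|---|---|---|---|---|
| $v_1$ | $(1,0)$ | empty | $\mathrm{id}$ | $u$ |
| $v_2$ | $(-1,1)$ | $u$ | $H$ | $w$ |
| $v_3$ | $(2,-1)$ | $w$ | $\mathrm{id}\otimes\mu$ | $q^{-2}u\otimes u$ |
| $v_0$ | $(0,0)$ | $u$ | $\mu$ | $-q^{-3}u$ |
| $e$ | $(0,0)$ | empty | $t$ | $q^{-1}$ |
| $v_{-3}$ | $(-2,1)$ | $u\otimes u$ | $H\circ(\mathrm{id}\otimes\mu)$ | $-q^{-2}w$ |
| $v_{-2}$ | $(1,-1)$ | $w$ | $\mathrm{id}\otimes\langle\,,\rangle$ | $q^{-4}u$ |
| $v_{-1}$ | $(-1,0)$ | $u$ | $\langle\,,\rangle$ | $-q^{-4}$ |

The last column follows from the formulas above. Moreover,
$$\ell_y(z_y\otimes y')=0\quad\text{for every letter }y'>y.\tag{10}$$
The reasons are these:

* For $y=v_2$, we have $H(u\otimes u)=0$.
* For $y=v_3$ and $y=v_0$, we have $v_iv_j=0$ for $i,j\in\{1,2\}$, and $v_1v_3=0$.
* For $y=e$, we have $t(V)=0$.
* For $y=v_{-3}$, we have $uy'\in Au$ and $H(u\otimes u)=0$.
* For $y=v_{-2}$ and $y=v_{-1}$, the form pairs only opposite weights.

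Now induct on the length, starting with the empty web. Suppose $\mathbf xy$ is admissible. By admissibility, the factors of $z_y$ occur among those of $L_{\mathbf x}(\mathbf x)$. Define $L_{\mathbf xy}$ as the following composite: apply $L_{\mathbf x}\otimes\mathrm{id}$, move these factors next to the last strand by (9), apply $\ell_y$, and reorder by (9). Its value on $\mathbf xy$ is as required.

If $\mathbf x'y'>\mathbf xy$, then either $\mathbf x'>\mathbf x$, or $\mathbf x'=\mathbf x$ and $y'>y$. The value is zero by induction in the first case, and by (10) in the second. ∎

**Proposition 5.** *For every $R$ and $q$, the webs $L_{\mathbf x}$, with $\mathbf x$ admissible of length $n$ and weight $0$, form an $R$-basis of $\operatorname{Hom}_U(O_R^{\otimes n},R)$.*

*Proof.* They are independent by the triangularity in Lemma 4. Let $\varphi\ne0$ be an invariant form, and let $\mathbf x$ be the largest word with $\varphi(\mathbf x)\neq0$. Then $\mathbf x$ has weight $0$. By invariance, $\varphi$ kills the image of $M_{>\mathbf x}$, so $\mathbf x$ is admissible by Lemma 3. The form $\varphi-\varphi(\mathbf x)L_{\mathbf x}(\mathbf x)^{-1}L_{\mathbf x}$ vanishes on all words $\ge\mathbf x$. Induction finishes the proof. ∎

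**Proof of Theorem A.** By Lemmas 1 and 2, evaluation is defined on $\mathsf{Web}_R$. Bending outputs into inputs, we may assume $m=0$.

A web that is not basic admits one of the reductions (W1)–(W3). Each reduction lowers the number of trivalent vertices, or keeps that number and removes a component. So the basic webs span $\mathsf{Web}_R(n,0)$. There are $r_n=\sum_k\binom nk c_k$ of them, where $c_k$ counts the non-elliptic webs with $k$ boundary points.

By Proposition 5, evaluation is onto, and its target is free of rank independent of $R$ and $q$. For $R=K$, Kuperberg's theorem and the decomposition $O_K=K\oplus V_K$ show that this rank is $r_n$. Any $r_n$ generators of a free module of rank $r_n$ over a commutative ring form a basis. So the basic webs map to a basis, and evaluation is also injective. ∎

**Proof of Theorem B.** When $\delta$ is invertible, $O_R=R1\oplus V_R$. Kuperberg's product, form and cup are then defined on $V_R$, and satisfy (1). We have
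$$\operatorname{Hom}_U(O_R^{\otimes n},R)=\bigoplus_{S\subset\{1,\dots,n\}}\operatorname{Hom}_U(V_R^{\otimes|S|},R).$$
By Theorem A and (6), each summand is spanned by Kuperberg's webs, hence by the non-elliptic ones. This gives $r_n$ generators in total, so they form a basis. Since non-elliptic webs also span the spider, the first assertion follows.

Let $R$ be a field. We use two standard facts [P, Ka]: tensor products and summands of tilting modules are tilting, and the indecomposable tilting modules $T(\lambda)$ are classified by their highest weights. The Weyl module $V_R$ is self-dual, hence tilting. It remains to obtain every $T(a,b)$.

We have $H(u\otimes u)=0$ and $Hw=\delta w$. The generalized $\delta$-eigenspace $X$ of $H$ is therefore a summand of $O_R^{\otimes2}$ that has the weight $\omega_2$ but not $2\omega_1$. All other weights of $O_R^{\otimes 2}$ are $\le\omega_2$. So $V_R^{\otimes a}\otimes X^{\otimes b}$ is tilting with highest weight $(a,b)$, and has $T(a,b)$ as a summand. ∎

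## 5. Proof of Theorem C

An octonion algebra over $R$ is a unital algebra, projective of rank $8$, with a multiplicative quadratic form $N$ whose polarization is unimodular. Quaternion algebras are defined likewise in rank $4$. We use the following standard facts [LPR, §4; GPR].

* After a faithfully flat base change, every octonion algebra becomes Zorn's vector matrix algebra, and every quaternion algebra becomes the algebra of $2\times2$ matrices.
* The automorphism group schemes of these split algebras are the split group $G$ of type $G_2$ and $\mathrm{PGL}_2$.
* Automorphisms preserve $N$ and $t$. The form $t(xy)$ is symmetric, associative and unimodular, and (S1), (S2) hold.

Thus dotted tangles can be evaluated on $C$ by tensor contraction. The relation $P_1=4t$ says that left multiplication by $x$ has trace $4t(x)$, which is immediate in Zorn's algebra. So evaluation is defined on $\mathcal T_R$.

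### The basic webs map to a basis

We first identify $O$ at $q=1$ with Zorn's algebra $Z$ over $\mathbb Z$. Its multiplication and root subgroups are written out in [LZ, §2]. Let $e_1,e_2$ be its diagonal idempotents.

Choose a generator $v_1$ of the highest weight space of $Z$, and define the other $v_i$ by the action in §2. For $i\ne0$ these are, up to sign, the six off-diagonal basis vectors, and $v_0=\pm(e_1-e_2)$. After a common sign change, $v_2v_3=v_1$. Also $t(v_0^2)=2$.

Over $\mathbb Q$, the invariant product and form on the $7$-dimensional module are unique up to scalars. So they agree with (2) and (5) at $q=1$. Finally, $e=(1-v_0)/2$ is $e_1$ or $e_2$, so the lattices agree too.

A $G_R$-equivariant map preserves weights and commutes with divided powers. Hence, on tensor powers of $Z_R$,
$$\text{span of dotted webs}\ \subset\ \operatorname{Hom}_{G_R}\ \subset\ \operatorname{Hom}_U.$$
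By Theorem A these are equal, and the basic webs form a basis. Invariants commute with flat base change [J2, I.2.10]. By faithfully flat descent, the basic webs give a basis of $\operatorname{Hom}_{\operatorname{Aut}(C)}(C^{\otimes n},C^{\otimes m})$ for every $C$.

### The basic webs span $\mathcal T_R$

The *standard forest* of a set partition of $\{1,\dots,k\}$ is the product, over its blocks $\{i_1<\dots<i_r\}$, of the tangles $t((\cdots(x_{i_1}x_{i_2})\cdots)x_{i_r})$. A block is drawn as a pin if $r=1$, and otherwise as a tree without dots having $r-2$ trivalent vertices.

**Lemma 6.** *In $\mathcal T_R$, two trees without dots on the same leaves agree up to sign, modulo tangles with fewer trivalent vertices. Every tangle in $\mathcal T_R(k,0)$ with $v$ trivalent vertices is a combination of standard forests with at most $v$ trivalent vertices.*

*Proof.* Work modulo tangles with fewer trivalent vertices. By (S1), reversing the cyclic order at a vertex changes the sign. By (S1) and (S2), $x(yz)\equiv-y(xz)$. So at any edge joining two distinct trivalent vertices, the four adjacent half-edges may be paired up in any way, at the cost of a sign. These moves permit arbitrary reordering and rebracketing of a tree, which proves the first claim.

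The same moves shorten any cycle of length at least $2$. A cycle of length $1$ is removed by $P_1=4t$, which lowers the number of trivalent vertices. So does (W1) at a dot adjacent to a trivalent vertex. Closed components without trivalent vertices are scalars, since $t(1)=2$ and $P_0=4t(1)=8$. What remains is a union of pins and trees. Induction on $v$ proves the second claim. ∎

In $x(zy)+z(xy)=(xz+zx)y$, expand the right side by (S1). Then use (S1) to reverse the products $zy$ and $z(xy)$. This gives, in $\mathcal T_R$,
$$\begin{aligned}t(xz)\,y={}&-x(yz)-(xy)z+t(x)\,yz+t(y)\,xz+t(z)\,xy-N(y,z)x-N(x,y)z\\&+\big(t((xy)z)-t(xy)t(z)+t(x)N(y,z)\big)1.\end{aligned}\tag{11}$$
The left side is a crossing. Each term on the right is planar, with at most two trivalent vertices. So planar dotted webs span $\mathcal T_R$.

For $2\le k\le5$, write $P_k$ as a combination of standard forests by Lemma 6. The forest of a noncrossing partition is planar, with at most $k-2$ trivalent vertices. A crossing partition has exactly two non-singleton blocks, of sizes $(2,2)$ or $(2,3)$. Its forest can be drawn with one crossing and at most $k-4$ trivalent vertices.

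By (11), $P_k$ is therefore a combination of planar dotted webs with at most $k-2$ trivalent vertices. We also have $P_1=4t$ and $P_0=8$. The reduction in the proof of Theorem A now shows that the basic webs span. Since they map to a basis, part 1 is proved.

### Cross products

Assume $2\in R^\times$, and let $(W,\mathsf b,\times)$ be a cross product of rank $3$ or $7$. Give $C=R1\oplus W$ the product $xy=x\times y-\mathsf b(x,y)1$. The cross product axioms make $N(\alpha+x)=\alpha^2+\mathsf b(x,x)$ multiplicative, so $C$ is a quaternion or octonion algebra. The identity
$$(x\times y)\times z+x\times(y\times z)=2\mathsf b(x,z)y-\mathsf b(x,y)z-\mathsf b(y,z)x$$
determines $\mathsf b$ from $\times$ after any base change. Hence $\operatorname{Aut}(W,\times)=\operatorname{Aut}(C)$.

The spanning arguments in [BE, §4, Steps 1–6, and §5] divide only by $2$. So the proposed bases span the tangle categories over $R$. It remains to show that they map to bases, and by descent we may assume that $C$ is split.

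In rank $7$, we have $W=V_R$ and $\langle\,,\rangle=-2\mathsf b$. The claim is Theorem B at $q=1$, together with the equality $\operatorname{Hom}_{G_R}=\operatorname{Hom}_U$ proved above.

In rank $3$, we have $W=\mathfrak{sl}_2(R)$, $x\times y=\frac12[x,y]$ and $\mathsf b(x,y)=-\frac12\operatorname{tr}(xy)$. Repeat §4 over $\mathbb Z[\frac12]$ with the letters
$$u=E_{12}\ >\ h=E_{11}-E_{22}\ >\ E_{21}.$$
A word is admissible if its prefixes have nonnegative weight and $h$ never follows a prefix of weight $0$. The proof of Lemma 3 applies, because $Fu=-h$. For Lemma 4, take $(z_y,\ell_y)$ to be $(\text{empty},\mathrm{id})$, $(u,\times)$ and $(u,\mathsf b)$ for the three letters. The values are $u$, $-u$ and $-\frac12$, property (10) holds, and no reordering is needed.

As in Proposition 5, tangles span the invariants, which are free of rank independent of $R$. By [BE] in characteristic $0$, this rank is the number of normalized tangles. They therefore map to a basis. ∎

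## 6. Proof of Theorem D

First let $R=k$ be an algebraically closed field, and write $V\subset C$ for the trace-zero subspace. A *good filtration* of a $G$-module is one whose quotients are dual Weyl modules $\nabla(\lambda)$. We use these facts [J2, II.4.13, II.4.16, II.4.21]:

* A module with a good filtration has $H^1(G,-)=0$.
* Tensor products of modules with good filtrations have good filtrations (Donkin, Mathieu).
* If $\lambda$ is the highest weight of a finite-dimensional module with a good filtration, the filtration can be chosen with top quotient $\nabla(\lambda)$.

The sequence $0\to k\to C^*\to V^*=\nabla(\omega_1)\to0$ is a good filtration of $C^*$.

**Step 1: the quadric.** Put $B=k[C]/(t,N)=k[V]/(N)$. The quadratic form $N|_V$ is irreducible in every characteristic. The $5$-dimensional flag variety attached to $\omega_1$ embeds in $\mathbb P(V)$ as the orbit of the highest weight line [J2, II.8.5]. It lies in the quadric $N=0$, so it equals this quadric. The homogeneous coordinate ring of this hypersurface is its ring of sections. Hence $B_d=\nabla(d\omega_1)$.

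The weight $d\omega_1$ is the highest weight of $(C^*)^{\otimes d}$ and has multiplicity one. By Frobenius reciprocity, the multiplication map $(C^*)^{\otimes d}\to B_d$ is, up to a scalar, the only nonzero $G$-map between these modules. It is therefore the projection onto the top quotient of a good filtration, and its kernel has a good filtration.

It follows that the kernel of the surjection
$$(C^*)^{\otimes(d_1+\dots+d_n)}\to B_{d_1}\otimes\dots\otimes B_{d_n}$$
has a good filtration. So this map is onto on invariants. By Theorem C and Lemma 6, $(B^{\otimes n})^G$ is spanned by products of traces of words in $x_1,\dots,x_n$, possibly with repeated letters.

**Step 2: lifting.** Let $f_1,\dots,f_{2n}$ be the regular sequence $t(x_1),\dots,t(x_n),N(x_1),\dots,N(x_n)$. Put $S_j=k[C^n]/(f_1,\dots,f_j)$, so that $S_n=k[V^n]$ and $S_{2n}=B^{\otimes n}$. Consider the exact sequences
$$0\to S_{j-1}\xrightarrow{\,f_j\,}S_{j-1}\to S_j\to0.$$

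We know that $H^1(G,S_{2n})=0$. If $H^1(G,S_j)=0$, then $f_j$ acts surjectively on $H^1(G,S_{j-1})$. This space is nonnegatively graded and $f_j$ has positive degree, so it vanishes.

Thus $H^1(G,S_j)=0$ for all $j$, and $S_j^G=S_{j-1}^G/f_jS_{j-1}^G$. In particular, $k[C^n]^G\to k[V^n]^G$ is onto. By Step 1 and induction on degree, $k[C^n]^G$ is generated by the norms $N(x_i)$ and the traces of words.

**Step 3: ordering the letters.** By Lemma 6, the trace of a word can be reordered and rebracketed, up to sign and modulo products of traces of shorter words. If a letter $x$ is repeated, bring two copies together and use $x^2=t(x)x-N(x)1$. Induction on the length leaves only the generators in Theorem D. This proves the theorem over $k$.

**Step 4: arbitrary rings.** Let $M$ be a homogeneous component of $\mathbb Z[Z^n]$, and let $M'\subset M^G$ be the span of the monomials in the proposed generators. The group $M^G$ is the kernel of the map $\rho:M\to M\otimes\mathbb Z[G]$ given by the coaction minus $\mathrm{id}\otimes1$. The target is torsion-free, so $M^G$ is a direct summand of $M$.

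By the result over $\overline{\mathbb F}_p$, the image of $M'$ in $M/pM$ is the whole kernel of $\rho$ modulo $p$, for every prime $p$. This has two consequences. First, $M'+pM^G=M^G$ for all $p$, so $M'=M^G$. Second, the injection $M/M^G\to M\otimes\mathbb Z[G]$ stays injective modulo every $p$. Its cokernel is therefore torsion-free, hence flat, and the map stays injective after tensoring with any ring $R$.

So $M'$ spans the invariants of $M\otimes R$. This proves the theorem for $Z_R$, and faithfully flat descent proves it for every octonion algebra. ∎
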